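\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newenvironment{Pf}{\par\noindent\textbf{Proof.} }{\hfill$\blacksquare$\par\medskip}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dimv}{\underline{dim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\newcommand{\HA}{\mathcal H}
\newcommand{\CA}{\mathcal C}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\bQ}{\mathbb Q}

\title{A Short Proof of the Presentations of the Composition Monoid and the Composition Algebra at $q=0$ of the Kronecker Quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

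\maketitle

\begin{abstract}
Hubery found presentations of two objects attached to the Kronecker quiver: the generic composition algebra at $q=0$, and Reineke's composition monoid. We give a short proof of both presentations, of the accompanying normal forms, and of the consequence that the monoid ring is a proper quotient of the algebra.

The proof needs neither a previously known PBW basis nor a formula for the dimension of a variety of extensions. One elementary comparison of composition series replaces both.
\end{abstract}

\section{Introduction}

A word in the vertices of a quiver prescribes the factors of a composition series. Over a finite field one can count the series of this type in each representation. These numbers describe the composition algebra, which by the work of Ringel \cite{Ringel} and Green \cite{Green} is, up to a twist, the positive part of a quantum group.

Over an algebraically closed field one can ask instead which representations have such a series. They form a closed subvariety of the representation space, and Reineke \cite{Rein} made these varieties into the composition monoid. He showed that they satisfy the quantum Serre relations at $q=0$, and asked for a full set of relations.

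For the Kronecker quiver the answer is due to Hubery \cite{Hub}. He presented both the monoid and the algebra at $q=0$ by generators and relations, gave normal forms, and found the kernel of the resulting surjection from the algebra to the monoid ring. His treatment of the algebra starts from the commutation formulae and PBW basis of Sz\'ant\'o \cite{Szanto} (compare \cite{Zhang}). His treatment of the monoid rests on Reineke's codimension formula, which is proved by generic smoothness, and on a calculation of fibre dimensions. Wolf \cite{Wolf} later extended the comparison to all acyclic extended Dynkin quivers, using reflection functors on quiver flag varieties.

In this article we prove Hubery's theorems without these tools. We assume the textbook description of Kronecker modules, and the Ringel-Green theorem, whose only role is to identify the two usual definitions of the generic composition algebra.

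The second section deals with the algebra. We work with words from the start. The proposed relations reduce every word to a normal word, and each normal word is the type of a composition series of an evident direct sum. The main observation, Proposition \ref{tri}, is that this direct sum can have another normal type only if that type is smaller. Hence the normal words are linearly independent, and it remains only to check that the relations hold. For this, one splitting argument and duality supply all that we need from the Hall algebra.

The third section deals with the monoid. The same proposition separates the normal forms, so the geometry reduces to one dense orbit and the existence of an eigenvector. In particular the characteristic of the field plays no role. The final section compares the algebra with the monoid.

Several ingredients come from earlier work. The normal words, the rewriting rules, the expansion \eqref{expand} and the comparison of ranks are in \cite{Hub}, and Lemma \ref{words} and Proposition \ref{hold} condense Lemmas 3--5 there. The identities of Lemma \ref{hall} are known; see \cite{Zhang,Szanto} and \cite[\S3]{LXZ}. The closest precedent for Proposition \ref{tri} is the triangular relation between monomial and PBW bases obtained by Lin, Xiao and Zhang from the geometry of orbits \cite[\S4]{LXZ}. Ordering modules by dimensions of Hom spaces is familiar from the theory of degenerations \cite{Bong}. We prove what we use of all these.

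\section{The Composition Algebra}

Let $K$ denote the quiver $i\rightrightarrows j$. A module is a finite dimensional representation of $K$ over a field $k$, and $\hom$ stands for $\dim\Hom$. We use the following standard facts \cite{ARS,DR}.
\begin{enumerate}
\item[(K1)] The indecomposables are the preprojectives $P(m)$ and the preinjectives $I(m)$, of dimension vectors $(m,m+1)$ and $(m+1,m)$ for $m\geq0$, and the regular ones, each given by a pair of square matrices $(1,C)$ or $(C,1)$. The three adjectives extend to direct sums.
\item[(K2)] If $M$ belongs to an earlier class than $N$ in the list preprojective, regular, preinjective, then $\Hom(N,M)=0=\Ext^1(M,N)$.
\item[(K3)] $\hom(P(m),P(t))=\max(0,t-m+1)$, and every non-zero map $P(m)\to P(t)$ is injective.
\item[(K4)] The regular modules are closed under kernels, cokernels and extensions. If $C$ has irreducible characteristic polynomial, then $(1,C)$ is regular simple, that is, simple in this abelian category.
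\item[(K5)] $\hom(M,N)-\dim\Ext^1(M,N)=\langle\dimv M,\dimv N\rangle$, where $\langle\alpha,\beta\rangle=\alpha_i\beta_i+\alpha_j\beta_j-2\alpha_i\beta_j$.
\end{enumerate}
The defect $\partial X:=\dim X_i-\dim X_j$ is thus the number of indecomposable preinjective summands of $X$ minus the number of preprojective ones.

Let $w=w_1\cdots w_l$ be a word in $i$ and $j$. A module $X$ \emph{has type} $w$ if it has a composition series $X=X^0\supset\cdots\supset X^l=0$ in which $X^{r-1}/X^r$ is the simple at the vertex $w_r$. Every module of dimension vector $(a,b)$ has type $i^aj^b$.

Let $w^\vee$ be obtained by reversing $w$ and exchanging $i$ and $j$. Transposing matrices gives a duality $X\mapsto X^\vee$ on modules, which turns type $w$ into type $w^\vee$. It exchanges $P(m)$ and $I(m)$. It fixes each regular module up to isomorphism, since a square matrix is similar to its transpose.

For finite $k$, the Hall algebra $\HA(kK)$ has the isomorphism classes of modules as a $\bQ$-basis. The coefficient $F^X_{MN}$ of $[X]$ in $[M][N]$ counts the submodules $Y\cong N$ of $X$ with $X/Y\cong M$. Put $i=[I(0)]$ and $j=[P(0)]$. The coefficient of $[X]$ in a word $w$ then counts composition series, so it is non-zero exactly when $X$ has type $w$.

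Let $\CA'_q(K)$ be the $\bQ(q)$-algebra on generators $i,j$ defined by the relation
$$ij^3-(q^2+q+1)jij^2+q(q^2+q+1)j^2ij-q^3j^3i=0$$
and its image under $\vee$. The generic composition algebra $\CA_q(K)$ is the $\bQ[q]$-span of the words in $\CA'_q(K)$, and $\CA_0(K):=\CA_q(K)/q\CA_q(K)$. These algebras are graded by dimension vector and carry the anti-involution $\vee$.

\begin{Thm}[Ringel, Green, Lusztig \cite{Ringel,Green,Lusztig}]\label{RGL}
For each finite field $k$ there is a $\bQ$-algebra homomorphism $\CA_q(K)\to\HA(kK)$ sending $q,i,j$ to $|k|,i,j$. Only $0$ lies in the kernel for every $k$.
\end{Thm}

Write $p_m=i^mj^{m+1}$, $\delta_m=i^mj^m$ and $d=\delta_1$. The relations we are aiming for are
\begin{enumerate}
\item[(R1)] $p_mp_{m+1}=p_{2m+1}p_0$ for $m\geq0$;
\item[(R2)] $p_{n+1}^\vee p_n^\vee=p_0^\vee p_{2n+1}^\vee$ for $n\geq0$;
\item[(R3)] $\delta_m\delta_n=\delta_n\delta_m$ for $m,n\geq1$.
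\end{enumerate}
We call the $p_m$, the $p_n^\vee$ and the $\delta_s$ with $s\geq1$ \emph{root words}, and order them by
$$p_0<p_1<\cdots<\delta_2<\delta_1<\cdots<p_1^\vee<p_0^\vee.$$
A \emph{normal word} is a weakly increasing product of root words,
\begin{equation}\label{normal}
u=p_{m_1}\cdots p_{m_a}\,\delta_{s_1}\cdots\delta_{s_c}\,p^\vee_{n_1}\cdots p^\vee_{n_b}.
\end{equation}
We regard the factorisation as part of $u$, and write $c(u)=c$. Our first task is to reduce arbitrary words to normal ones.

\begin{Lem}\label{words}
Let $i,j$ be elements of a monoid satisfying $jij^2=ij^3$, which is (R1) for $m=0$.
\begin{enumerate}
\item[a)] If $d$ commutes with $\delta_m$, then $p_{m+1}=dp_m$.
\item[b)] If $p_m=d^mj$ for all $m$, then (R1) holds if and only if $p_m$ commutes with $p_{m+1}$ for all $m$.
\end{enumerate}
\end{Lem}

\begin{Pf}
a) As $j$ commutes with $ij^2$, we have
$$dp_m=d\delta_mj=\delta_mdj=i^mj^m(ij^2)=i^m(ij^2)j^m=p_{m+1}.$$

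b) The two conditions agree for $m=0$. If (R1) holds for $m-1$, then $p_{m+1}p_m=d^2p_{m-1}p_m=d^2p_{2m-1}p_0=p_{2m+1}p_0$, so they agree for $m$.
\end{Pf}

\begin{Prop}\label{span}
In the monoid defined by (R1)--(R3), every word equals a normal word.
\end{Prop}

\begin{Pf}
By Lemma \ref{words} and its dual, $p_m=d^mj$, $p_n^\vee=id^n$, and $p_m$ commutes with $p_{m+1}$. Therefore
\begin{gather*}
\delta_sp_m=d^m\delta_sj=p_{m+s},\qquad p_n^\vee p_m=ip_{m+n}=\delta_{m+n+1},\\
p_mp_n=d^{m-n-1}p_{n+1}p_n=d^{m-n-1}p_np_{n+1}=p_{m-1}p_{n+1}\quad\text{for }m>n.
\end{gather*}
These rules, their duals and (R3) rewrite every product $xy$ of root words with $x>y$, either as one root word or as a product $x'y'$ with $x'<x$. A given element has finitely many factorisations into root words, and at least one since $i=p_0^\vee$ and $j=p_0$. Among those with fewest factors, the lexicographically smallest is normal.
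\end{Pf}

Next we tell the normal words apart. A \emph{model} of the normal word \eqref{normal} is a module $P\oplus R\oplus I$, where
$$P=\bigoplus_r P(m_r),\qquad R=R_1\oplus\cdots\oplus R_c,\qquad I=\bigoplus_r I(n_r)$$
and $R_r$ is regular of dimension vector $(s_r,s_r)$. Every model of $u$ has type $u$, as we see by taking the summands in turn. For $t\geq0$ put
$$f_u(t)=\sum_{r:\,m_r\leq t}(t-m_r+1),\qquad g_u(t)=\sum_{r:\,n_r\leq t}(t-n_r+1).$$
We compare the pairs $h_u=(f_u,g_u)$ pointwise. With $f_u(-1)=0$, the difference $f_u(t)-f_u(t-1)$ counts the $r$ with $m_r\leq t$. Hence $h_u$ determines the $m_r$, and likewise the $n_r$.

\begin{Prop}\label{tri}
Let $k$ be any field, let $u,v$ be normal words, and suppose that a model $M=P\oplus R\oplus I$ of $v$ has type $u$.
\begin{enumerate}
\item[a)] We have $h_u\leq h_v$.
\item[b)] If $h_u=h_v$ and the summands $R_r$ of $M$ are regular simple, then $u=v$ or $c(u)<c(v)$.
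\end{enumerate}
\end{Prop}

\begin{Pf}
Write $u$ as in \eqref{normal}.

a) The factors $p_{m_r}$ with $m_r\leq t$ form an initial segment of $u$. So $M$ has a quotient $Z$ of dimension vector $\sum_{m_r\leq t}(m_r,m_r+1)$. By (K2), (K3) and (K5),
$$f_v(t)=\hom(M,P(t))\geq\hom(Z,P(t))\geq\langle\dimv Z,(t,t+1)\rangle=f_u(t).$$
Dually, $g_v(t)=\hom(I(t),M)\geq g_u(t)$.

b) Now $u$ and $v$ can differ only in their factors $\delta_s$. A composition series of type $u$ therefore contains submodules $Y_0\supset\cdots\supset Y_c$ with
$$\dimv M/Y_0=\dimv P,\qquad\dimv Y_{r-1}/Y_r=(s_r,s_r),\qquad\dimv Y_c=\dimv I.$$
Decompose one of them as $Y_r=P'\oplus R'\oplus I'$, with $P'$ preprojective, $R'$ regular and $I'$ preinjective. By (K2) we have $R'\subseteq R\oplus I$ and $I'\subseteq I$, and $I/I'$ is preinjective. The total number of indecomposable summands of $I/I'$ and $P'$ is
$$\partial(I/I')-\partial P'=\partial I-\partial Y_r=0.$$
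Thus $Y_r=R'\oplus I$, and $Y_r/I$ is a regular submodule of $(R\oplus I)/I\cong R$.

We obtain a filtration of $R$ with $c(u)$ non-zero factors in the category of regular modules, where $R$ has length $c(v)$. By the Jordan-H\"older Theorem $c(u)\leq c(v)$. In the case of equality the factors are the $R_r$ in some order, and so $u=v$.
\end{Pf}

\begin{Cor}\label{indep}
For finite $k$, the normal words are linearly independent in $\HA(kK)$.
\end{Cor}

\begin{Pf}
Among the words occurring in a non-trivial linear relation, choose $v$ with $h_v$ minimal, and with $c(v)$ least for this value of $h_v$. Since $k$ has irreducible polynomials of every positive degree, $v$ has a model $M$ whose summands $R_r$ are regular simple. Then $[M]$ occurs in $v$ and, by Proposition \ref{tri}, in no other word of the relation. This is a contradiction.
\end{Pf}

It remains to verify (R1)--(R3) in $\CA_0(K)$. Put $\rho=ij-ji$. In $\HA(kK)$ this is the sum of the regular classes of dimension vector $(1,1)$.

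\begin{Lem}\label{hall}
Let $|k|=q$. In $\HA(kK)$,
\begin{enumerate}
\item[a)] $\rho[P(m)]-q[P(m)]\rho=(q+1)[P(m+1)]$;
\item[b)] $[P(m+1)][P(m)]=q^2[P(m)][P(m+1)]$;
\item[c)] the elements $i[P(m)]-q^m[P(m)]i$ for $m\geq0$ commute with each other.
\end{enumerate}
\end{Lem}

\begin{Pf}
Let $N=P(m)$. In the three cases let $M$ be, respectively, a regular module of dimension vector $(1,1)$, $P(m+1)$, or $I(0)$. Then $\Hom(M,P(t))=0$ for $t\leq m$ and $\Ext^1(N,M)=0$, so $[N][M]=[M\oplus N]$. By (K5), $e:=\hom(N,M)$ equals $1$, $2$ or $m$ respectively.

Suppose that $0\to N\to X\to M\to0$ is exact and that $X$ has a summand $P(t)$ with $t\leq m$. The projection $X\to P(t)$ cannot vanish on $N$, so by (K3) it restricts to an isomorphism on $N$. Thus $X\cong M\oplus N$, and the submodules counted by $F^X_{MN}$ are the graphs of the $q^e$ maps $N\to M$. Consequently
$$[M][N]-q^e[N][M]=\sum F^X_{MN}[X],$$
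summed over those $[X]$ having no summand $P(t)$ with $t\leq m$.

a) Here $\dimv X=(m+1,m+2)$. As $X$ has a preprojective summand, it is $P(m+1)$. By (K3) this has $(q^2-1)/(q-1)$ submodules isomorphic to $P(m)$. Each quotient is regular, since $\Hom(P(m+1),P(0))=0$ excludes $P(0)\oplus I(0)$. Now sum over $[M]$.

b) Here $\dimv X=(2m+1,2m+3)$. The defect requires two summands $P(t)$ with $t>m$, for which there is no room. So the sum is empty.

c) Here $\dimv X=(m+1,m+1)$. So $X$ has no preprojective summand and, having defect $0$, is regular. Finally, regular classes commute: any extension $X$ of regular modules $R,S$ is regular, whence $F^X_{RS}=F^{X^\vee}_{S^\vee R^\vee}=F^X_{SR}$.
\end{Pf}

N.B. The last step is the usual proof that the classical Hall algebra is commutative \cite[Chapter II]{Mac}.

\begin{Prop}\label{hold}
The relations (R1)--(R3) hold in $\CA_0(K)$.
\end{Prop}

\begin{Pf}
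Define $x_0=j$ and $x_{m+1}=\rho x_m-qx_m\rho$ in $\CA_q(K)$. By Lemma \ref{hall}, $x_m$ maps to $(q+1)^m[P(m)]$ in each Hall algebra. The same lemma and Theorem \ref{RGL} show that $x_{m+1}x_m=q^2x_mx_{m+1}$ and that the elements $ix_m-q^mx_mi$ commute.

Now pass to $\CA_0(K)$, where $x_m=\rho^mj$, and put $e_m=ix_m$. We have
\begin{equation}\label{zero}
x_mx_t=\rho^{m-t-1}x_{t+1}x_t=0\ \text{ for }m>t,\qquad \rho,e_1,e_2,\ldots\text{ commute}.
\end{equation}
In particular $\rho j^2=0$, so Lemma \ref{words} applies, and dually $i^2\rho=0$. Hence $e_sj=0=ie_s$ for $s\geq1$. These $e_s$ therefore commute with $ji$, and so with $e_0=d=\rho+ji$. Thus $e_0,e_1,\ldots$ generate a commutative unital subalgebra $E$.

Iterating $x_{m+1}=dx_m-je_m$ gives
\begin{equation}\label{expand}
x_{m+1}=d^{m+1}j-\sum_{s=0}^{m}d^{m-s}j\,e_s.
\end{equation}
By induction $d^mj\in x_0E+\cdots+x_mE$, and so $id^mj\in E$.

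We claim that $\delta_m\in E$ and $p_m=d^mj$ for all $m$. This is clear for $m=0$. If it holds for $m$, then $\delta_{m+1}=ip_m=id^mj\in E$, and $p_{m+1}=dp_m$ by Lemma \ref{words}a). This proves the claim, and with it (R3).

Finally, multiply \eqref{expand} on the right by $p_m$. The left side vanishes by \eqref{zero}, since $p_m\in x_0E+\cdots+x_mE$. On the right, $e_0p_m=p_{m+1}$ and $e_sp_m=d^me_sj=0$ for $s\geq1$. What is left is $0=p_{m+1}p_m-p_mp_{m+1}$. Lemma \ref{words}b) gives (R1), and (R2) is its dual.
\end{Pf}

\begin{Thm}[Hubery]\label{CA}
The algebra $\CA_0(K)$ is presented by the generators $i,j$ and the relations (R1)--(R3), that is,
\begin{gather*}
i^mj^{m+1}i^{m+1}j^{m+2}=i^{2m+1}j^{2m+3},\qquad i^{n+2}j^{n+1}i^{n+1}j^n=i^{2n+3}j^{2n+1},\\
i^mj^mi^nj^n=i^nj^ni^mj^m\qquad(m,n\geq0).
\end{gather*}
The normal words form a basis. A second basis is obtained by replacing the factors $p_m$, $p_n^\vee$, $\delta_1$ and $\delta_{s+1}$ $(s\geq1)$ of each normal word by
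$$\cP(m)=\rho^mj,\qquad\cI(n)=i\rho^n,\qquad\cR(1)=\rho,\qquad\cR(s+1)=i\rho^sj.$$
\end{Thm}

\begin{Pf}
Let $\mathcal A$ be the algebra with this presentation, and let $\nu_\alpha$ be the number of normal words of degree $\alpha$. By Proposition \ref{hold} there is a graded surjection $\mathcal A\to\CA_0(K)$, and by Proposition \ref{span} the normal words span $\mathcal A$. The $\bQ[q]$-module $\CA_q(K)_\alpha$ is finitely generated and torsion-free, so it is free of rank $\dim\CA_0(K)_\alpha$. Its image in $\HA(kK)$ has dimension at least $\nu_\alpha$ by Corollary \ref{indep}. Hence
$$\nu_\alpha\leq\dim\CA_0(K)_\alpha\leq\dim\mathcal A_\alpha\leq\nu_\alpha,$$
which proves the first two assertions.

The second family also has $\nu_\alpha$ members of degree $\alpha$, so it is enough that it spans. By definition $\cR(1)\cP(m)=\cP(m+1)$ and $\cI(n)\cP(m)=\cR(m+n+1)$, except that $\cI(0)\cP(0)=\cR(1)+\cP(0)\cI(0)$. By \eqref{zero} the $\cR(s)$ commute, $\cP(m)\cP(t)=0$ for $m>t$, and $\cR(s+1)\cP(m)=\rho^me_sj=0$ for $s\geq1$. These rules and their duals express any unordered product through products of the same degree which have fewer factors, or have equally many and are lexicographically smaller. So the ordered products span.
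\end{Pf}

\section{The Composition Monoid}

In this section $k$ is algebraically closed, of any characteristic. Let $\Rep(\alpha)$ be the space of pairs of $\alpha_j\times\alpha_i$ matrices, on which $\GL(\alpha_i)\times\GL(\alpha_j)$ acts by base change. For a word $w$ of degree $\alpha$, let $\cE_w\subseteq\Rep(\alpha)$ be the set of modules of type $w$. It is closed, being the projection of a closed subset of the product of $\Rep(\alpha)$ with two flag varieties. Note that $\cE_w=\Rep(\alpha)$ for $w=i^{\alpha_i}j^{\alpha_j}$.

Reineke's product $\mathcal X\ast\mathcal Y$ consists of the modules having a submodule in $\mathcal Y$ with quotient in $\mathcal X$. Thus $\cE_u\ast\cE_v=\cE_{uv}$. The composition monoid $\CM(K)$ is the set of all $\cE_w$ under this product \cite{Rein}, with generators $i=\cE_i$ and $j=\cE_j$.

\begin{Prop}\label{CMhold}
The relations (R1) and (R2) hold in $\CM(K)$, as do
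\begin{enumerate}
\item[(R4)] $(ij)^m=i^mj^m$ for $m\geq1$.
\end{enumerate}
\end{Prop}

\begin{Pf}
Let $\alpha=(2m+1,2m+3)$. The closed set $\cE_{p_mp_{m+1}}$ contains the orbit of $M=P(m)\oplus P(m+1)$, whose codimension in $\Rep(\alpha)$ is $\dim\End(M)-\langle\alpha,\alpha\rangle=4-4=0$. So it equals $\Rep(\alpha)$. This is (R1), and (R2) is dual.

Given $m\times m$ matrices $A,B$, the form $\det(\lambda A+\mu B)$ has a non-trivial zero. So there is a vector $y\neq0$ such that $Ay$ and $By$ lie on a common line through $0$. Thus every module of dimension vector $(m,m)$ has a submodule of dimension vector $(1,1)$. This says that $\delta_m=\delta_{m-1}\delta_1$, and (R4) follows.
\end{Pf}

\begin{Thm}[Hubery]\label{CM}
The monoid $\CM(K)$ is presented by the generators $i,j$ and the relations (R1), (R2) and (R4). Each of its elements has exactly one expression
$$p_{m_1}\cdots p_{m_a}\,\delta_s\,p^\vee_{n_1}\cdots p^\vee_{n_b}$$
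with $m_1\leq\cdots\leq m_a$, $s\geq0$ and $n_1\geq\cdots\geq n_b$.
\end{Thm}

\begin{Pf}
The relations hold by Proposition \ref{CMhold}. Since (R4) gives $\delta_s\delta_t=\delta_{s+t}$, and hence (R3), Proposition \ref{span} shows that they bring every word into the stated form.

Suppose that $u$ and $v$ have this form and $\cE_u=\cE_v$. Then a model of either word has the type of the other, so $h_u=h_v$ by Proposition \ref{tri}a). Thus $u$ and $v$ have the same $m_r$ and $n_r$. Having the same degree, they also have the same $s$. This proves both assertions.
\end{Pf}

\section{Concluding Remarks}

The two presentations can now be compared.

\begin{Cor}[Hubery]
The assignment $w\mapsto\cE_w$ defines a surjective algebra homomorphism $\CA_0(K)\to\bQ\CM(K)$. Its kernel is the ideal generated by the elements $(ij)^m-i^mj^m$, and is non-zero.
\end{Cor}

\begin{Pf}
As (R4) implies (R3), Theorems \ref{CA} and \ref{CM} give the surjection and its kernel. The kernel contains $\delta_1\delta_1-\delta_2$, a difference of two distinct basis elements.
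\end{Pf}

Writing $\delta_s=\delta_1^s$ in Theorem \ref{CM} indexes $\CM(K)$ by the finite multisets of the Schur roots $(m,m+1)$, $(1,1)$ and $(n+1,n)$.

Proposition \ref{tri} also recovers the description in \cite{Hub} of a general point of $\cE_u$, for $u$ as in Theorem \ref{CM}. The conditions $\hom(X,P(t))\leq f_u(t)$ and $\hom(I(t),X)\leq g_u(t)$ for $t\leq\dim X$ define an open subset of $\cE_u$. Every module is a model of some normal word, so by part a) these conditions are equalities, and the subset consists exactly of the models of $u$. It is dense, because $\cE_u$ is irreducible \cite[Lemma 2.2]{Rein}. We keep a dense subset if we require $R$ to be a sum of $s$ non-isomorphic regular modules of dimension vector $(1,1)$, since such sums are dense in $\Rep((s,s))$.

Finally, by Theorem \ref{CA} and Nakayama's Lemma, the normal words form a basis of $\CA_q(K)$ once the polynomials with non-zero constant term are inverted. In particular they form a basis of $\CA'_q(K)$. This is the sense in which the basis lifts in \cite[Corollary 7]{Hub}, for some denominators are necessary. Indeed, the coefficient of $[P(2)]$ is $(q+1)^2$ in $ijij^2$, whereas it is $(q+1)^2(q^2+q+1)$ in $p_2$ and $0$ in every other normal word.

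\end{document}
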